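# Integrable impurities in an open fermion chain with unconstrained boundary sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the open small-polaron chain with arbitrary integrable impurities and four independent Grassmann-valued particle sources and sinks. Earlier solutions require the constraint $\alpha_\pm\beta_\pm=0$, which we remove with a new solution of the reflection equation. Away from explicit resonances, the whole spectrum is shown to obey a homogeneous Baxter equation. The constrained case proves a conjecture of Karaiskos, Grabinski and Frahm. The solution gives the zero-frequency boundary Green's functions of the interacting chain. For attractive interaction, we prove that the end-to-end Green's function of the Fermi sea is bounded below uniformly in the length and the disorder, and we find its exact asymptotics.

## 1. Introduction

An impurity can be placed in an integrable chain by shifting the spectral parameter of one Lax operator [1]. Such defects scatter only in the forward direction [2], and Drude weights and hydrodynamics indicate that transport remains ballistic at a finite density of them [3]. Reflection enters through the open boundaries of Sklyanin [4]. In a fermion chain these boundaries may also inject and absorb particles, with odd Grassmann amplitudes $\alpha_\pm,\beta_\pm$ [5].

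Guan, Grimm, Römer and Schreiber [6] combined both ingredients in the small-polaron model. They obtained Bethe ansatz (BA) equations for $\alpha_\pm=\beta_\pm=0$, and argued from the ground-state energy that localization should not occur. It was later noticed that their boundary matrices solve the reflection equation (RE) only if $\alpha_\pm\beta_\pm=0$ [7,8]. Under this constraint, Karaiskos, Grabinski and Frahm [8] conjectured a homogeneous Baxter equation with $M$ roots for the states originating from the $M$-particle sector. Under the same constraint, Xu, Cao, Hao, Yang and Yang [9] derived an inhomogeneous equation with $N$ roots for a chain of $N$ sites.

Here we treat the model without the constraint. We show that it is still integrable (theorem 1) and determine its spectrum to all orders in the sources (theorem 2). Since the sources generate Green's functions, the solution also gives a direct test of localization. In the attractive regime we prove that the end-to-end Green's function does not decay for any impurity configuration, and we compute its exponent and amplitude (theorem 3).

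Section 2 fixes the model, and section 3 constructs the boundaries and impurities. The spectrum is found in section 4 and the Green's functions in section 5. Section 6 treats the thermodynamic limit, and section 7 discusses what remains open.

## 2. The small-polaron model

Without impurities the Hamiltonian is

$$H=\sum_{j=1}^{N-1}\Big[a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j+V(n_j-\tfrac12)(n_{j+1}-\tfrac12)\Big]+H_{\rm b},\tag{2.1}$$

$$H_{\rm b}=\sum_\pm\Big[p_\pm(n_\pm-\tfrac12)+\alpha_\pm a_\pm^\dagger+\beta_\pm a_\pm\Big].$$

The labels $-$ and $+$ refer to sites $1$ and $N$. As in the solved case of [6], the bulk is particle-hole symmetric. The four sources freely generate a Grassmann algebra $\mathfrak G$ and anticommute with the fermion operators. States lie in the tensor product $\mathcal H$ of $\mathfrak G$ with Fock space. The *body* of an expression is its part of degree zero in the sources. We put

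$$V=2\cosh\eta,\qquad p_\pm=-\sinh\eta\coth\xi_\pm,\qquad r_\pm=\frac{\sinh\xi_\pm}{\sinh\eta},$$

and $\xi_s=\xi_++\xi_-$, $\xi_d=\xi_+-\xi_-$.

The grading can be absorbed into the boundary coefficients. Let $\Pi$ be the parity of $\mathfrak G$, which anticommutes with the sources and commutes with the $a_j$. Let $\hat N=\sum_jn_j$. The operators

$$\sigma_j^+=\Pi(-1)^{n_1+\dots+n_{j-1}}a_j,\qquad \sigma_j^-=\Pi(-1)^{n_1+\dots+n_{j-1}}a_j^\dagger,\qquad\sigma_j^z=1-2n_j$$

are Pauli matrices which commute with the sources. The total parity $\Pi(-1)^{\hat N}$ is conserved. On its eigenspace with eigenvalue $s$, the source terms equal $\sum_\pm(B_\pm\sigma^+_\pm+C_\pm\sigma^-_\pm)/r_\pm$, where

$$B_-=r_-\beta_-\Pi,\quad C_-=r_-\alpha_-\Pi,\quad B_+=-sr_+\beta_+,\quad C_+=sr_+\alpha_+ .$$

These coefficients commute with the spins, and those at opposite ends commute with each other. At each end,

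$$B_\pm^2=C_\pm^2=0,\qquad B_\pm C_\pm=-C_\pm B_\pm=\tfrac12\kappa_\pm,\qquad\kappa_\pm=2r_\pm^2\alpha_\pm\beta_\pm .\tag{2.2}$$

On $M$-particle states, $B_+C_-+C_+B_-$ acts as

$$\mathcal G=(-1)^Mr_+r_-(\alpha_+\beta_-+\alpha_-\beta_+),\qquad \mathcal G^2=-\tfrac12\kappa_+\kappa_-,\qquad\mathcal G\kappa_\pm=0 .\tag{2.3}$$

We may therefore use the ungraded six-vertex matrix $R(u)$, with weights $\sinh(u+\eta)$, $\sinh u$ and $\sinh\eta$. Writing ${\rm s}(u;v)=\sinh(u+v)\sinh(u-v)$ and $P$ for the permutation, we have $R(0)=P\sinh\eta$ and $R(u)R(-u)={\rm s}(\eta;u)$.

## 3. Integrable boundaries and impurities

The RE reads

$$R_{12}(u-v)K_1(u)R_{12}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{12}(u-v).\tag{3.1}$$

For complex $\xi,B,C$ it has the solution [10]

$$k(u;\xi,B,C)=\begin{pmatrix}\sinh(\xi+u)&B\sinh2u\\ C\sinh2u&\sinh(\xi-u)\end{pmatrix}.$$

A commutator between $B$ and $C$ can be compensated by letting $\xi$ depend on $u$. Define

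$$\phi(u)=\frac{\sinh u\sinh(u+\eta)}{\sinh\eta},\qquad\xi_\pm(u)=\xi_\pm-\kappa_\pm\phi(u).$$

The even part of $\xi_\pm(u)$ is $\bar\xi_\pm(u)=\xi_\pm-\kappa_\pm\coth\eta\,\sinh^2u$.

**Theorem 1.** *The matrices $K^\pm(u)=k(u;\xi_\pm(u),B_\pm,C_\pm)$ solve (3.1), and*

$$K^\pm(u)K^\pm(-u)={\rm s}(\bar\xi_\pm(u);u).\tag{3.2}$$

*Proof.* Drop the boundary label. The parts of (3.1) of degree 0 and 1 in $B,C$ are those of the complex solution, and the parts of degree above 2 vanish. By (2.2), degree 2 occurs only in the six charge-conserving entries. The four diagonal entries reduce to $K_{12}(u)K_{21}(v)=K_{12}(v)K_{21}(u)$ and its counterpart with $1\leftrightarrow2$, which hold.

Write $a,d$ and $a',d'$ for the diagonal elements of $K(u)$ and $K(v)$. The other two entries both give

$$\sinh\eta\,\big[\sinh(u-v)(aa'-dd')+\sinh(u+v)(da'-ad')\big]=-\kappa\sinh(u-v)\sinh(u+v+\eta)\sinh2u\sinh2v .$$

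The bracket equals $\sinh2u\sinh2v\,\sinh(\xi(u)-\xi(v))$. The equation now follows from $\kappa^2=0$ and

$$\sinh\eta\,[\phi(u)-\phi(v)]=\sinh(u-v)\sinh(u+v+\eta).$$

In (3.2), the odd part $-\frac12\kappa\sinh2u$ of $\xi(u)$ adds $\pm\frac12\kappa\sinh^22u$ to the two diagonal entries. This cancels $-BC\sinh^22u$ and $-CB\sinh^22u$. The off-diagonal entries vanish. ∎

For constant $\xi$ the same calculation forces $\kappa=0$, which is the constraint of [7–9].

Let $\tilde K(u)=k(u+\eta;\xi_+(u),B_+,C_+)$. Then $\tilde K(-u-\eta)^t=-k(u;-\xi_+(u),C_+,B_+)$ is again of the form in theorem 1, so $\tilde K$ solves the dual RE. Sklyanin's theorem [4] allows operator-valued boundary matrices whose entries at opposite ends commute. Hence

$$t(u)={\rm tr}_0\,\tilde K_0(u)T_0(u)K^-_0(u)\hat T_0(u),$$

$$T_0=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1),\qquad\hat T_0=R_{01}(u+\theta_1)\cdots R_{0N}(u+\theta_N),$$

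is a commuting family. Sites with $\theta_j\ne0$ are the impurities. The operator $t(0)$ is a number, and when it is non-zero we define

$$H=\frac{\sinh\eta}2\Big[\frac{t'(0)}{t(0)}+\sum_\pm\kappa_\pm\coth\xi_\pm\Big]+{\rm const}.\tag{3.3}$$

The sum removes the only contribution of $\xi_\pm'(0)=-\kappa_\pm$. Thus (3.3) is the operator that constant $\xi_\pm$ would give, and it covers both the bulk and the boundary impurities of [6].

To evaluate it we use $\hat T(u)\propto T(-u)^{-1}$ and the directly verified identity

$${\rm tr}_0\,\tilde K_0(u)R_{0j}(2u)P_{0j}=\sinh(2u+2\eta)K_j^+(u).\tag{3.4}$$

For $\theta_1=\theta_N=0$ the result is, up to a constant,

$$H=\sinh\eta\sum_{j=1}^{N-1}W_j\,R'_{mj}(-\theta_j)R_{mj}(-\theta_j)^{-1}\,W_j^{-1}+H_{\rm b}.\tag{3.5}$$

Here $m$ is the first site beyond $j$ with $\theta_m=0$, and $W_j=R_{m,m-1}(-\theta_{m-1})\cdots R_{m,j+1}(-\theta_{j+1})$. Each cluster of impurities couples only to its two neighbours, so the impurities need not be separated. The body $H_0$ is Hermitian, up to a constant, if $\eta,\xi_\pm$ are imaginary and the $\theta_j$ real, or conversely.

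We next collect three properties of $t(u)$. Their analogues for complex boundary fields underlie the off-diagonal BA [11]. For commuting nilpotent parameters $\varepsilon,\varepsilon'$ let

$$A(u)=\frac{\sinh(2u+2\eta)}{\sinh(2u+\eta)}\,e^{\varepsilon\sinh2u+\varepsilon'\sinh4u}\prod_\pm\sinh(u+\bar\xi_\pm(u))\prod_{m=1}^N{\rm s}(u+\eta;\theta_m).\tag{3.6}$$

(i) *$t(u)$ is a polynomial in $x=\cosh(2u+\eta)$.* Let $\tau(u)$ be the same trace with constant $\xi_\pm$, and let $\partial_\pm=\partial/\partial\xi_\pm$. Then

$$t=(1-\kappa_+\phi\,\partial_+)(1-\kappa_-\phi\,\partial_-)\tau ,\tag{3.7}$$

where $B_\pm,C_\pm,\kappa_\pm$ are held fixed. For complex $B_\pm,C_\pm$, the matrix $\tau$ is $i\pi$-periodic and invariant under $u\to-u-\eta$ [11]. It is bilinear in the two boundary matrices, so this holds term by term. The function $\phi$ has the same symmetries.

(ii) *$t(u)=A(u)$ at $u=0$ and $u=i\pi/2$.* At these points $\xi_\pm(u)=\bar\xi_\pm(u)$, and $K^-$ is proportional to $1$ or $\sigma^z$. The claim follows from unitarity and $R(u+i\pi)=-\sigma_0^zR(u)\sigma_0^z$.

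(iii) *$t(\theta_j)t(-\theta_j)=A(\theta_j)A(-\theta_j)$.* Generic $\theta_j$ can be permuted by a similarity transformation, so take $j=N$. Let $U=TK^-\hat T$ for the first $N-1$ sites, with site $N$ as its auxiliary space. By (3.4),

$$t(\theta_N)=\sinh\eta\,\sinh(2\eta+2\theta_N)\,U(\theta_N)K_N^+(\theta_N),$$

$$t(-\theta_N)=\sinh\eta\,\sinh(2\eta-2\theta_N)\,K_N^+(-\theta_N)U(-\theta_N).$$

Multiply these and use (3.2) and the unitarity of $R$.

## 4. Bethe ansatz solution for finite chains

Put $\chi_n=\xi_s+(N-2n)\eta$. In this section we exclude resonances by assuming that

$$\cosh\chi_0,\ \dots,\ \cosh\chi_{N+2}\ \text{ are distinct}.\tag{4.1}$$

The $\theta_j$ are arbitrary and may coincide. For given $M$ write $\chi=\chi_M$, $\psi=\chi-\eta$ and $\Theta=\sum_m\cosh2\theta_m$.

**Theorem 2.** *The space $\mathcal H$ is a direct sum of $t$-invariant subspaces $\mathcal V_0,\dots,\mathcal V_N$, and the body of $\mathcal V_M$ is the $M$-particle sector. On $\mathcal V_M$ there is a polynomial $Q(u)=x^M-Xx^{M-1}+\cdots$ such that*

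$$t(u)Q(u)=A(u)Q(u-\eta)+A(-u-\eta)Q(u+\eta).\tag{4.2}$$

*Its coefficients lie in the commutative algebra $\mathcal R$ generated by $t$ and the even part of $\mathfrak G$, with $X=0$ if $M=0$. The parameters in (3.6) are*

$$\varepsilon=\frac{\mathcal G-\frac12(\kappa_++\kappa_-)\cosh\psi}{\sinh\psi}+\varepsilon_4,\qquad\varepsilon'=-\frac{\kappa_+\kappa_-\cosh^2\eta}{4\sinh\eta\sinh\psi\sinh(\psi-\eta)},\tag{4.3}$$

$$\varepsilon_4=\frac{\kappa_+\kappa_-\coth\eta}{2\sinh^2\psi}\left[1+\frac{\cosh\eta\cosh\xi_d\sinh(\xi_s-\psi)+\sinh\eta\cosh\psi\,(\Theta-2X\cosh\eta)}{\sinh(\psi-\eta)}\right].\tag{4.4}$$

Setting $\kappa_\pm=0$ reduces the deformation of $A$ to the factor $1+\mathcal G\sinh2u/\sinh\psi$. Up to conventions, this is the equation conjectured in section 4 of [8].

*Proof.* The strategy of passing from (i)–(iii) to a Baxter equation comes from [11,12]. The new difficulty is that the leading coefficients of $t$ are no longer scalars.

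*Step 1: expansion at infinity.* Let $q=e^\eta$, $y=e^{2u+\eta}$ and $k=q^{N/2-\hat N}$. Apart from factors whose product is $(y/4)^N$, the leading terms of the entries of the monodromy matrices are

$$T\sim\begin{pmatrix}k&y^{-1/2}J_1^-\\ y^{-1/2}J_2^+&k^{-1}\end{pmatrix},\qquad\hat T\sim\begin{pmatrix}k&y^{-1/2}J_2^-\\ y^{-1/2}J_1^+&k^{-1}\end{pmatrix}.$$

With $S_j=\frac12\sum_m{\rm sgn}(m-j)\sigma_m^z$, these operators are

$$J_1^\pm=2\sinh\eta\sum_je^{\mp\theta_j}q^{S_j}\sigma_j^\pm,\qquad J_2^\pm=2\sinh\eta\sum_je^{\pm\theta_j}q^{-S_j}\sigma_j^\pm .$$

Each pair represents $U_q(sl_2)$ [13], with Casimir operator

$$\mathcal C_i=J_i^-J_i^++qk^2+q^{-1}k^{-2}=J_i^+J_i^-+q^{-1}k^2+qk^{-2}.$$

Divide $\tau$ by $(y/4)^{N+1}$ and multiply out the matrices. The source-free part is $2\cosh\chi_{\hat N}+I/y+\cdots$, where

$$I=e^{\xi_s}I_1+e^{-\xi_s}I_2-\mathcal C,\qquad\mathcal C=e^{\xi_d}\mathcal C_1+e^{-\xi_d}\mathcal C_2,$$

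and $I_1,I_2$ do not depend on $\xi_\pm$. The part bilinear in the sources is $y(B_+C_-+C_+B_-)+O(1)$. The linear part tends to $Y_-+Y_+$, with

$$Y_-=B_-\big(e^{\xi_+}\bar kJ_1^+-e^{-\xi_+}\bar k^{-1}J_2^+\big)+C_-\big(e^{\xi_+}\bar kJ_1^--e^{-\xi_+}\bar k^{-1}J_2^-\big),$$

$$Y_+=B_+\big(e^{\xi_-}\bar kJ_2^+-e^{-\xi_-}\bar k^{-1}J_1^+\big)+C_+\big(e^{\xi_-}\bar kJ_2^--e^{-\xi_-}\bar k^{-1}J_1^-\big).$$

Here $\bar k$ is $k$ evaluated at the mean of the particle numbers before and after $J$ acts.

Let $\lambda_\pm=\kappa_\pm/(4\sinh\eta)$, so that $\kappa_\pm\phi=\lambda_\pm(y-2\cosh\eta+y^{-1})$. By (3.7), $t=(y/4)^{N+1}(y^2Z_2+yZ_1+Z_0+\cdots)$, where

$$Z_2=2\lambda_+\lambda_-\cosh\chi_{\hat N},\qquad Z_0=2\cosh\chi_{\hat N}+Y_-+Y_++(\text{degree}\ge2),$$

$$\begin{aligned}Z_1={}&B_+C_-+C_+B_--2(\lambda_++\lambda_-)\sinh\chi_{\hat N}-\lambda_+\partial_+Y_--\lambda_-\partial_-Y_+\\&+\lambda_+\lambda_-\big(I+2\mathcal C-8\cosh\eta\cosh\chi_{\hat N}\big).\end{aligned}$$

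*Step 2: the sectors.* Define $\mathcal V_M$ as the generalized eigenspace of $Z_0$ with eigenvalue $2\cosh\chi$. By (4.1) this gives the stated decomposition. A vector $\Psi\in\mathcal V_M$ is determined by its $M$-particle component $\Psi_M$. Up to terms of degree at least 2, its only other components are

$$\Psi_{M\pm1}=\pm\frac{[(Y_-+Y_+)\Psi_M]_{M\pm1}}{4\sinh\eta\sinh(\chi\mp\eta)}.\tag{4.5}$$

We insert this in the cubic terms of $Z_1$, which annihilate the neglected terms. By (2.2), $\Psi_{M-1}$ contributes to $(Z_1\Psi)_M$ the operator $-\lambda_+\lambda_-/(2\sinh(\chi+\eta))$ times

$$\big(e^{\xi_+}\bar kJ_1^-+e^{-\xi_+}\bar k^{-1}J_2^-\big)\big(e^{\xi_+}\bar kJ_1^+-e^{-\xi_+}\bar k^{-1}J_2^+\big)+(\xi_+\to\xi_-,\ 1\leftrightarrow2),$$

applied to $\Psi_M$. The mixed products cancel. Since $e^{\xi_s}\bar k^2=e^{\chi+\eta}$, the denominator cancels as well, leaving $-\lambda_+\lambda_-(e^{\xi_d}J_1^-J_1^++e^{-\xi_d}J_2^-J_2^+)$.

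The component $\Psi_{M+1}$ gives the same expression with $J^+$ and $J^-$ in the opposite order. The sum of the two is

$$-\lambda_+\lambda_-\big[2\mathcal C-8\cosh\eta\cosh\xi_d\cosh(\chi-\xi_s)\big].$$

The Casimir operators therefore drop out. On $\mathcal V_M$ we have $Z_2=2\lambda_+\lambda_-\cosh\chi$ and

$$Z_1=\mathcal G-2(\lambda_++\lambda_-)\sinh\chi+\lambda_+\lambda_-\big\{I+8\cosh\eta\,[\cosh\xi_d\cosh(\chi-\xi_s)-\cosh\chi]\big\}.\tag{4.6}$$

*Step 3: reduction to two coefficients.* For a polynomial $Q$ in $x$, let $\mathcal DQ$ be the left side of (4.2) minus the right side. It is a polynomial in $x$, because the poles at $\sinh(2u+\eta)=0$ cancel.

Since $Q(u-\eta)=Q(-u)$, properties (ii) and (iii) give

$$\mathcal DQ(0)=\mathcal DQ(i\pi/2)=0,\qquad t(-\theta_j)\,\mathcal DQ(\theta_j)+A(\theta_j)\,\mathcal DQ(-\theta_j)=0 .$$

Reduce $\mathcal DQ$ modulo the monic polynomial in $x$ which vanishes at these $2N+2$ points. On polynomials of degree at most $N$, this defines a $(2N+2)\times(N+1)$ matrix with commuting entries. For generic $\theta_j$, use evaluation at the points as rows. Two rows are then zero and the rest form $N$ proportional pairs, so all minors of order $N+1$ vanish. The same holds in the monomial basis, where it extends to all $\theta_j$ by continuity. This is an identity in $\varepsilon,\varepsilon'$.

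Now restrict to $\mathcal V_M$. Modulo nilpotent elements of $\mathcal R$,

$$\mathcal Dx^n=2^{-N}(\cosh\chi-\cosh\chi_n)\,x^{n+N+1}+\text{lower powers}.$$

By (4.1), the minor with columns $x^n$ and rows $x^{n+N+1}$, $n\ne M$, is invertible. Every other row is therefore an $\mathcal R$-linear combination of these $N$ rows. The rows with $n<M$ determine a unique monic $Q$ of degree $M$.

It remains to show that the coefficients of $x^{M+N+3}$ and $x^{M+N+2}$ in $\mathcal DQ$ vanish. Then $\mathcal DQ$ has degree at most $2N+1$ and vanishes in all $N$ selected rows, so it is zero. Without sources this is automatic, and the body of (4.2) is proved. Note that (4.4) involves only the body of $X$, so its definition is not circular.

*Step 4: matching.* After division by $(y/4)^{N+1}Q(u)$, the two terms on the right of (4.2) are $e^{\pm\chi}(1+l_\pm/y+\cdots)f_\pm$, where

$$l_\pm=-q^{\pm1}(e^{\mp2\xi_+}+e^{\mp2\xi_-})-2q^{\mp1}\Theta-2(q^{\pm2}-1)X,$$

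$$\ln f_\pm=\pm\tfrac12\varepsilon'q^{\mp2}y^2\pm\omega q^{\mp1}y+4\cosh\eta\sum_{a=\pm}\lambda_ae^{\mp\xi_a}\sinh\xi_a+O(1/y),$$

and $\omega=\frac12\varepsilon-(\lambda_++\lambda_-)\cosh\eta$. The body of (4.2) gives $I=e^\chi l_++e^{-\chi}l_-$ modulo sources. From (2.3) and (4.3),

$$\omega=\frac{\mathcal G-2(\lambda_++\lambda_-)\sinh\chi}{2\sinh\psi}+\frac{\varepsilon_4}2,\qquad\omega^2=2\lambda_+\lambda_-\frac{\sinh(\psi+2\eta)}{\sinh\psi},$$

$$\tfrac12e^{\pm(\psi-\eta)}(\omega^2\pm\varepsilon')=\lambda_+\lambda_-e^{\pm\chi}\pm\Omega,\qquad\Omega=-\lambda_+\lambda_-\frac{\sinh2\eta\coth\psi}{\sinh(\psi-\eta)}.$$

The coefficient of $y^2$ is thus $Z_2$. The coefficient of $y$ is

$$\begin{aligned}&\mathcal G-2(\lambda_++\lambda_-)\sinh\chi+\lambda_+\lambda_-I+\varepsilon_4\sinh\psi+\Omega(l_+-l_-)\\&\qquad-8\lambda_+\lambda_-\cosh\eta\,\frac{\sinh\chi}{\sinh\psi}\big[\cosh\psi-\cosh\xi_d\cosh(\psi-\xi_s)\big],\end{aligned}$$

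with $l_+-l_-=4\cosh\xi_d\sinh(\xi_s-\eta)+4\sinh\eta\,(\Theta-2X\cosh\eta)$. Equating this to (4.6) is a linear equation for $\varepsilon_4$, whose solution is (4.4). ∎

Writing $Q=\prod_{j=1}^M(x-\cosh2v_j)$ and setting $u=v_j-\eta/2$, we obtain the BA equations

$$\begin{aligned}&e^{2\varepsilon\cosh\eta\sinh2v_j+2\varepsilon'\cosh2\eta\sinh4v_j}\prod_\pm\frac{\sinh\big(v_j-\frac\eta2+\bar\xi_\pm(v_j-\frac\eta2)\big)}{\sinh\big(v_j+\frac\eta2-\bar\xi_\pm(v_j+\frac\eta2)\big)}\\&\qquad\times\prod_{m=1}^N\frac{{\rm s}(v_j+\frac\eta2;\theta_m)}{{\rm s}(v_j-\frac\eta2;\theta_m)}\prod_{k\ne j}\frac{{\rm s}(v_j-\eta;v_k)}{{\rm s}(v_j+\eta;v_k)}=1 .\end{aligned}\tag{4.7}$$

Let $\Phi_j$ be the logarithm of the left side without sources, and let $\Phi'=(\partial\Phi_j/\partial v_k)$ be the Gaudin matrix. Call a source-free solution *regular* if:

- the $\cosh2v_j$ are distinct;
- $\sinh2v_j$, $\sinh(2v_j\pm\eta)$ and all the sinh factors in (4.7) are non-zero;
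- $\det\Phi'\ne0$.

The Bethe vector of a regular solution is non-zero, since its pairing with the dual vector is a non-zero multiple of $\det\Phi'$ [14]. The solution also extends uniquely to a solution of (4.7) in the even part of $\mathfrak G$, by solving one linear system in degree 2 and one in degree 4.

This extension belongs to an eigenstate. To see this, restrict to the joint generalized eigenspace in $\mathcal V_M$ of the source-free eigenvalue. There $\mathcal R$ is a local ring, and $Q$ has simple roots modulo nilpotents. By Hensel's lemma, $Q$ factorizes over $\mathcal R$. Its roots satisfy (4.7), so by uniqueness they are the scalars just found. Hence $t(u)$ is scalar on that space, and the spectral projection of the Bethe vector onto it is an exact eigenvector.

If at least one $\theta_m$ vanishes, the second term of (4.2) is $O(u^2)$. Then (3.3) gives the energy

$$E=E_{\rm vac}+\sum_{j=1}^Me(v_j)+\sinh\eta\Big[\varepsilon+2\varepsilon'+\tfrac12\sum_\pm\kappa_\pm\coth\xi_\pm\Big],\qquad e(v)=\frac{2\sinh^2\eta}{\cosh2v-\cosh\eta}.\tag{4.8}$$

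Here $E_{\rm vac}$ is the source-free energy of the empty chain. As a check, take $N=1$, $\theta_1=0$ and $M=0$. Then (4.3) and (4.4) give $\varepsilon_4+2\varepsilon'=0$, as required, because a single site couples to only two combinations of the sources.

## 5. Green's functions at the boundaries

From now on $\theta_1=\theta_N=0$, $N\geq2$, and the parameters lie in one of the two Hermitian regimes. Let $\Psi^{(0)}$ be a normalized regular Bethe vector of $H_0$ with energy $E_0$. Its Green's function is

$$G_{ab}(\omega)=\big\langle a_a(\omega+E_0-H_0)^{-1}a_b^\dagger\big\rangle+\big\langle a_b^\dagger(\omega-E_0+H_0)^{-1}a_a\big\rangle,\qquad a,b=\pm .$$

Expand the exact eigenvector by degree in the sources. The eigenvalue equation gives

$$(E_0-H_0)\Psi^{(1)}=(H-H_0)\Psi^{(0)},\qquad E^{(2)}=\langle\Psi^{(0)}|(H-H_0)\Psi^{(1)}\rangle.\tag{5.1}$$

By the first relation, $a_a\Psi^{(0)}$ and $a_b^\dagger\Psi^{(0)}$ are orthogonal to the kernel of $H_0-E_0$. Thus $G_{ab}$ is regular at $\omega=0$, and the second relation becomes $E^{(2)}=\sum_{a,b}\alpha_b\beta_aG_{ab}(0)$.

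In degree 2, the sources add to $\Phi_j$ the term

$$\Big(2\varepsilon-\coth\eta\sum_\pm\kappa_\pm\Big)\cosh\eta\sinh2v_j-\coth\eta\sum_\pm\kappa_\pm\sinh^2\xi_\pm\,\partial_\pm\Phi_j .$$

The last sum acts as a shift of $\xi_\pm$. By the Hellmann–Feynman theorem, $\partial_\pm(E_0-E_{\rm vac})=\langle n_\pm\rangle\sinh\eta/\sinh^2\xi_\pm$. Define

$$\mathcal S=1-2\coth\eta\sum_{j,k}e'(v_j)\,(\Phi'^{-1})_{jk}\sinh2v_k .\tag{5.2}$$

Comparing coefficients with (4.8), we find

$$G_{+-}(0)=G_{-+}(0)=(-1)^M\frac{\sinh\xi_+\sinh\xi_-}{\sinh\eta\sinh\psi}\,\mathcal S,\tag{5.3}$$

$$G_{\pm\pm}(0)=r_\pm^2\Big[\sinh\eta\coth\xi_\pm+\cosh\eta\,(1-2\langle n_\pm\rangle)-\frac{\sinh(\psi+\eta)}{\sinh\psi}\,\mathcal S\Big].\tag{5.4}$$

The local functions (5.4) are the coefficients of $\alpha_\pm\beta_\pm$, so the constrained model cannot give them.

These formulae need only $\sinh\psi\sinh(\psi+2\eta)\ne0$ in place of (4.1). Indeed, $\Psi^{(1)}$ is given by (4.5), regular solutions and their Bethe vectors depend continuously on the parameters, and (4.1) holds on a dense set. Both relations (5.1) therefore extend by continuity.

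## 6. The Fermi sea in the thermodynamic limit

We now take attractive interaction, $-2<V<0$. Put

$$\eta=i\gamma,\quad\tfrac\pi2<\gamma<\pi,\qquad\xi_\pm=i\zeta_\pm,\quad\tfrac\gamma2<\zeta_\pm<\pi,\qquad\theta_m\in\mathbb R .$$

The range of $\zeta_\pm$ corresponds to all boundary potentials $p_\pm>-1-V/2$. Define

$$b=1-\frac\gamma\pi,\qquad\nu=\frac\pi{2\gamma},\qquad d=(N-2M)b+1-\frac{\zeta_++\zeta_-}\pi,\qquad L=\sum_{m=1}^N\cosh\frac{\pi\theta_m}\gamma .$$

Let $\vartheta(v,a)=2\arctan(\tanh v\cot a)$, whose derivative is $\vartheta'(v,a)=2\sin2a/(\cosh2v-\cos2a)$. Then $\Phi_j=-iF_j$, where

$$F_j=D(v_j)+\sum_{k\ne j}\sum_\pm\vartheta(v_j\pm v_k,\pi b),\qquad D(v)=\sum_{m,\pm}\vartheta(v\pm\theta_m,\tfrac\gamma2)+\sum_\pm\vartheta(v,\zeta_\pm-\tfrac\gamma2).$$

The *Fermi sea* is the real solution with consecutive quantum numbers,

$$F_j=2\pi j,\qquad j=1,\dots,M.\tag{6.1}$$

**Theorem 3.** *(a) If $b+d>0$, then (6.1) has a unique real solution, and it is regular. If also $b\pm d\notin\mathbb Z$, then for every $N\geq2$ and all real $\theta_2,\dots,\theta_{N-1}$,*

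$$|G_{+-}(0)|\ge\frac{\sin\zeta_+\sin\zeta_-}{\sin\gamma}.\tag{6.2}$$

*(b) Fix $\gamma$, $\zeta_\pm$ and $N-2M$ so that $|d|<b$. Along any sequence of impurity configurations with uniformly bounded $\theta_m$ and $N\to\infty$,*

$$\frac{(-1)^{N+M}G_{+-}(0)}{L^{1-2b}}\to\frac{\sqrt\pi\sin\zeta_+\sin\zeta_-}{8\gamma\sin\gamma}\,\frac{\Gamma(b)\Gamma(b+d)\Gamma(b-d)}{\Gamma(\frac12+b)}\left[\frac{4b\,\Gamma(1+\nu)}{\sqrt\pi\,\Gamma(\frac12+\nu)}\right]^{2-2b}.\tag{6.3}$$

Apart from borderline values of $\zeta_\pm$, the condition $|d|<b$ selects exactly one $M$ near half filling. As $b\to\frac12$, the right side of (6.3) becomes $\sin\zeta_+\sin\zeta_-/\cos\pi d$, which is the free-fermion value of (5.3).

*Proof of (a).* We first show $D'>0$. A boundary term of $D'$ can be negative only if it equals $-\vartheta'(v,a)$ with $\gamma/2<a<\pi/2$. Since $\vartheta'(v,a)$ decreases in $a$ on $[\pi/4,\pi/2]$, the two terms of site 1 outweigh the two boundary terms. Hence

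$$D'(v)\ge\sum_{m\ge2,\pm}\vartheta'(v\pm\theta_m,\tfrac\gamma2)>0 .\tag{6.4}$$

As in [15], (6.1) is then the stationarity condition of a strictly convex function on $\mathbb R^M$. We have

$$D(\infty)+2(M-1)\vartheta(\infty,\pi b)=2\pi(M+b+d).\tag{6.5}$$

Consider a direction whose ordered absolute coordinates are $w_1\le\dots\le w_M$. By (6.5), the slope of the convex function at infinity is at least $2\pi\sum_jw_j[b+d+2b(M-j)]>0$. So there is a unique minimum.

Apart from the term $-2\pi\sum_jjv_j$, the function is invariant under permutations and sign changes. This gives $0\le v_1\le\dots\le v_M$. The inequalities are strict, because $v_j=v_k$ implies $F_j=F_k$, and $v_j=0$ implies $F_j=0$.

The symmetric matrix $F'=(\partial F_j/\partial v_k)$ has off-diagonal entries $\vartheta'(v_j+v_k,\pi b)-\vartheta'(v_j-v_k,\pi b)<0$. Its row sums are at least $D'(v_j)>0$. It is therefore invertible with a non-negative inverse, and the solution is regular. Equations (5.2) and (5.3) become

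$$G_{+-}(0)=\frac{(-1)^{N+M}\sin\zeta_+\sin\zeta_-}{\sin\gamma\,\sin\pi(b-d)}\,\mathcal S,\qquad\mathcal S=1+2\cos\pi b\sum_kz_k\sinh2v_k,\tag{6.6}$$

where $(F'z)_j=-\vartheta''(v_j,\gamma/2)>0$. Thus $z_k\ge0$ and $\mathcal S\ge1$, which proves (6.2). ∎

*Proof of (b).* Constants below may depend on the bound on the $\theta_m$, but not on $N$.

*Step 1: counting the roots.* Put

$$\mathcal K(v)=\frac{\vartheta'(v,\pi b)}{2\pi},\qquad\rho(v)=\frac1{2\gamma\cosh2\nu v},\qquad\rho_N(v)=\sum_{m,\pm}\rho(v\pm\theta_m).$$

The kernel $\mathcal K$ is positive with integral $1-2b$. Fourier transformation gives $\rho-\mathcal K*\rho=\vartheta'(\cdot,\gamma/2)/2\pi$.

Let $\mathcal N(v)=\frac12\sum_{k,\pm}{\rm sgn}(v\pm v_k)$ and $\mathcal N_0(v)=\int_0^v\rho_N$. The function $D/2\pi+\mathcal K*\mathcal N$ is odd and increasing. At $v_j$ it lies between $j$ and $j+\frac12$, and at infinity it is $M+O(1)$ by (6.5). It therefore differs from $\mathcal N$ by $O(1)$. Hence $(1-\mathcal K*)(\mathcal N-\mathcal N_0)=O(1)$, and since $\|\mathcal K\|_1<1$,

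$$\sup_v|\mathcal N(v)-\mathcal N_0(v)|\le C.\tag{6.7}$$

Number the roots from the edge by setting $s_n=(2L/\pi)e^{-2\nu v_{M+1-n}}$. We have $\int_v^\infty\rho_N\le(2L/\pi)e^{-2\nu v}$, and the ratio of the two sides tends to 1 uniformly as $v\to\infty$. So (6.7) gives $s_n\ge n-C$ for all $n$, and $\limsup_Ns_n\le n+C$ for fixed $n$.

*Step 2: the edge equations.* Let $w(s)=\arg(1-e^{-2\pi ib}s)$ for $s>0$. This function increases from $0$ to $\pi(1-2b)$ and is $O(s)$. It satisfies

$$w(s)+w(1/s)=\pi(1-2b),\qquad\vartheta(\infty,\pi b)-\vartheta(v,\pi b)=2w(e^{-2v}).$$

Subtract (6.1) from (6.5), with $j=M+1-n$ and $n$ fixed. The terms coming from $D$ and from $v_j+v_k$ are $O(Ne^{-2v_j})=O(N^{1-1/\nu})$, which tends to zero. Thus

$$\sum_{k\ne n}w\big((s_n/s_k)^{1/\nu}\big)=\pi(n-1+b+d)+o(1).\tag{6.8}$$

Pass to a subsequence on which every $s_n$ converges. Dominated convergence applies to the sums, because $s_k\ge k-C$ and $\nu<1$. Suppose that exactly $r\ge1$ of the limits vanish. Adding the first $r$ equations then gives

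$$\tfrac12r(r-1)(1-2b)=\tfrac12r(r-1)+r(b+d),$$

which is impossible. The limits are therefore positive and satisfy

$$\sum_{k\ge1}w\big((s_n/s_k)^{1/\nu}\big)=\pi(n-\tfrac12+d),\qquad s_n=n+O(1).\tag{6.9}$$

This system has at most one positive solution, by a monotonicity argument of the kind used in [16]. If $s$ and $s'$ are different solutions, we may assume that $s_n/s_n'$ attains a maximum larger than 1 at some $n$. Then $s_n/s_k\ge s'_n/s'_k$ for all $k$, strictly for large $k$. This contradicts equation $n$. Hence the whole sequence converges.

*Step 3: solving the edge equations.* The relation between edge roots and oscillator spectra is familiar from periodic chains [17]. Let $\mathcal E_1<\mathcal E_2<\cdots$ be the eigenvalues of

$$-\frac{d^2}{dx^2}+x^{2/b-2}+\frac{l(l+1)}{x^2},\qquad l=\frac db-\frac12>-\frac32,$$

on $x>0$, with behaviour $x^{l+1}$ at the origin. They are positive, because the zero-energy solution $\sqrt x\,I_d(bx^{1/b})$ is positive and grows at infinity. We use two published facts:

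- The function $\Delta(\mathcal E)=\prod_n(1-\mathcal E/\mathcal E_n)$ divides $\sum_\pm e^{\pm i\pi d}\Delta(e^{\pm2\pi ib}\mathcal E)$, with an entire quotient ([18], equations (2.20) and (2.29)).
- With $c=\Gamma(\frac12+\nu)/(2\sqrt\pi\,\Gamma(1+\nu))$, one has $c\,\mathcal E_n^\nu=n-\frac12+\frac d{2b}+O(1/n)$ [19].

By the first fact, $m_n=\pi^{-1}\sum_kw(\mathcal E_n/\mathcal E_k)+\frac12-d$ is an integer. It increases strictly with $n$, and the term $k=1$ shows that $m_1>1-b-d>0$. By the second fact, the midpoint rule and $\int_0^\infty w(s^{-1/\nu})\,ds=\pi$,

$$\sum_kw(\mathcal E_n/\mathcal E_k)=\pi\Big(n-\frac12+\frac d{2b}\Big)-\frac d{2b}\,\pi(1-2b)+o(1).$$

So $m_n=n$ for large $n$, and hence for all $n$. The solution of (6.9) is therefore $s_n=c\,\mathcal E_n^\nu$.

Dominated convergence now gives

$$\sum_ke^{2v_k}\sim\Big(\frac{2L}{\pi c}\Big)^{2-2b}\sum_n\frac1{\mathcal E_n}.\tag{6.10}$$

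The last sum is the trace of the zero-energy Green's kernel, which is a standard Bessel integral:

$$\sum_n\frac1{\mathcal E_n}=b\int_0^\infty x\,(I_dK_d)(bx^{1/b})\,dx=b^{2-2b}\,\frac{\Gamma(b)\Gamma(\frac12-b)\Gamma(b+d)}{4\sqrt\pi\,\Gamma(1+d-b)}.\tag{6.11}$$

*Step 4: the vector $z$.* Let $f=-\rho'/\rho_N$. This odd function is a smooth function of $\tanh2\nu v$, with $f(\infty)=\nu/L$ and $|f'(v)|\le Ce^{-4\nu|v|}/N$. Applying $F'$ to the vector $f(v_k)$ gives

$$D'(v_j)f(v_j)+2\pi\int\mathcal K(v_j-v)\,[f(v_j)-f(v)]\,d\mathcal N(v)-4\pi\mathcal K(2v_j)f(v_j).$$

Drop the last term and the boundary part of $D'$, and replace $\mathcal N$ by $\mathcal N_0$. What remains is exactly $-2\pi(\rho'-\mathcal K*\rho')(v_j)=(F'z)_j$.

The dropped terms are $O(e^{-2v_j}/N)$. Integrating by parts and using (6.7), we bound the error of the replacement by

$$\frac CN\int e^{-2|v_j-v|}\,e^{-4\nu\max(0,\min(v,v_j))}\,dv=O(e^{-2v_j}/N),$$

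where we used $4\nu>2$. By (6.4), the row sums of $F'$ are at least a constant times $Ne^{-2v_j}$. Since $F'^{-1}$ is non-negative, it follows that $z_k=f(v_k)+O(N^{-2})$ uniformly in $k$.

Finally, $2f(v)\sinh2v=(\nu/L)e^{2v}+O(1/N)$ for $v\ge0$. Therefore

$$\mathcal S=\frac{\nu\cos\pi b}L\sum_ke^{2v_k}+O(1).$$

Insert (6.10) and (6.11) into this and then into (6.6). The reflection formula for $\Gamma$ gives (6.3). ∎

Without impurities, the Fermi sea is the lowest state of its sector. After the change $a_j\to(-1)^ja_j$, the Perron–Frobenius theorem shows that the lowest level is simple. At $\gamma=\pi/2$, equation (6.1) fills the $M$ lowest free-fermion levels. The allowed region of $(\gamma,\zeta_\pm)$ with $b+d>0$ is convex and extends to $\gamma=\pi/2$, so the continuity argument of [15] applies.

## 7. Conclusions and discussion

The constraint $\alpha_\pm\beta_\pm=0$ is not needed for integrability. It disappears once the diagonal boundary parameter is allowed to depend on the spectral parameter. The impurity models of [6] are then solved with all their sources and sinks by (4.2)–(4.8), with as many Bethe roots as in the particle-conserving chain.

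Localization would make the end-to-end Green's function exponentially small in $N$. The bound (6.2) excludes this at zero frequency in the attractive Fermi sea, whatever the number and strength of the impurities. For bounded strengths, the disorder enters the leading asymptotics only by replacing $N$ with $L$. The exponent $1-2b$ equals $1-1/K$ for the Luttinger parameter $K=1/(2b)$, as bosonization predicts for a fermion at an open end [20].

Several points remain open. Theorem 2 excludes the resonances where (4.1) fails, and we obtain eigenvectors by projection rather than in product form. With impurities present, we have not proved that the Fermi sea is the lowest state. Finally, sections 3–5 also cover repulsive interaction, but theorem 3 relies on a sign pattern of the Gaudin matrix which is lost for $V>0$.
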